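\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Wandering sets and convergence of measures under diagonal actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place a measure on a closed expanding horosphere of
$SL_n(\Z)\backslash SL_n(\R)$, where $n=2$ or $3$, and suppose it is ergodic
and of positive entropy for a hyperbolic map of that torus. Shi proved that
every limit of its averages along the diagonal flow is a multiple of the Haar
measure. We give a short proof. The main step, positivity of entropy on almost
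every component of the limit, comes down to the Cauchy--Schwarz inequality and
the lower semicontinuity of the measure of one open set. For $n=3$ no measure
classification theorem is quoted. The same estimate shows that no mass escapes.
\end{abstract}

\maketitle

\section{Introduction}

Let $p,q\ge2$ be multiplicatively independent integers. Rudolph \cite{Ru} and
Johnson \cite{Jo} showed that Lebesgue measure is the only jointly ergodic
$\times p,\times q$ invariant probability measure of positive entropy on the
circle. Johnson and Rudolph \cite{JR} turned this classification into a
convergence theorem for the $\times q$ averages of a $\times p$ ergodic measure
of positive entropy, and Shi \cite{S} carried their theorem over to homogeneous
spaces. In both works, the step that goes beyond measure rigidity is to show
that \emph{almost every} ergodic component of a limit measure has positive
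entropy. Semicontinuity of entropy does not give this, since it controls only
the mean over the components. We give a short proof of this step and then
deduce the convergence theorems.

Groups act on the right, and $g\mu$ is the image of a measure $\mu$ under
$x\mapsto xg$. Let $X_n=SL_n(\Z)\backslash SL_n(\R)$, with identity coset
$\vartheta$ and Haar probability measure $m_{X_n}$. For $t\in\R$ and a row
vector $\mathbf s\in\R^{n-1}$ put
\[
a_t=\diag(e^t,\dots,e^t,e^{-(n-1)t}),\qquad
u(\mathbf s)=\begin{pmatrix}\mathrm{Id}_{n-1}&0\\ \mathbf s&1\end{pmatrix},
\qquad
\bar\mu_T=\frac1T\int_0^Ta_t\mu\dd t .
\]
A \emph{limit measure} of $\mu$ is a weak$^*$ limit of $\bar\mu_{T_j}$ for some
sequence $T_j\to\infty$. It is invariant under the flow $a_t$, and under every
element which commutes with the flow and preserves $\mu$.

\begin{theorem}\label{thm:conv}
Let $n=2$ and let $\gamma$ be an integer with $|\gamma|\ge2$, or let $n=3$ and
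let $\gamma\in GL_2(\Z)$ be hyperbolic. Suppose $\lambda$ is a
$\gamma$-invariant ergodic probability measure on $\T^{n-1}$ of positive
entropy, and let $\mu$ be its image under
$\mathbf s\mapsto\vartheta u(\mathbf s)$. Then $\bar\mu_T\to m_{X_n}$ as
$T\to\infty$.
\end{theorem}

The result of \cite{S} is that every limit measure equals $c\,m_{X_n}$ with
$0\le c\le1$. The equality $c=1$ is obtained there under further hypotheses,
which hold for the Cantor measure, for instance. Here it comes from
Section~\ref{sec:mass}, which is not needed for anything else. It removes the
lower bound on the entropy from the Diophantine application
\cite[Theorem 1.4]{S}.

\begin{theorem}\label{thm:DI}
Let $n=3$ and let $\lambda$ be as in Theorem \ref{thm:conv}. Then
$\lambda$ almost no vector is Dirichlet improvable.
\end{theorem}

Both theorems rest on Theorem \ref{thm:main}, which is the general entropy
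theorem \cite[Theorem 3.1]{S}. The idea of our proof is as follows. The zero
entropy part of a limit measure is carried by a set meeting each orbit of a
unipotent group $U$ at most once. A compact piece of this set has an open
neighborhood which is disjoint from its translates by a large annulus in $U$.
Sets with this last property are uniformly small for all the measures $a_t\mu$,
and a bound on the measure of an open set passes to the limit.

The proof in \cite{S} follows \cite{JR}. It transports conditional measures
from the limit back to one of the $a_t\mu$, using two families of partitions
with null boundaries, the martingale theorem and a chain of averaging
estimates. From it we keep only the rescaling by a power of the given diagonal
element. The closest recent work is that of Aka and Gonen Cohen \cite{AG}, who
prove componentwise positive entropy and tightness for Hecke neighbours on
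$X_2$. They too use a set meeting each horocycle at most once and, for
tightness, the direction of a short vector. Their method is to build joinings
and leaf-wise averaging operators, and to show that an identity between these
survives in the limit. Our argument needs no limit of joinings, and it allows
the translations to expand $U$. The link between entropy and recurrence along
$U$ goes back to Host \cite{Ho} and Lindenstrauss \cite{L}.

For $n=3$, the proof in \cite{S} ends with the theorem of Einsiedler, Katok and
Lindenstrauss \cite{EKL} and the uniqueness of the measure of maximal entropy.
We use neither. Applying Theorem \ref{thm:main} to both $\gamma$ and
$\gamma^{-1}$ gives two recurrent root directions. The commutator argument of
Einsiedler and Katok \cite{EK} then suffices, and we include it in full. For
$n=2$ we use Lindenstrauss's theorem \cite{L}, as \cite{S} does, and we do not
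simplify that input.

\section{Preliminaries: Leaf-wise measures and wandering sets}\label{sec:prelim}

Let $G=SL_n(\R)\times L$, where $L$ is a finite, possibly empty, product of
semisimple algebraic groups over local fields of characteristic zero. Let
$\Gamma<G$ be discrete and $X=\Gamma\backslash G$. An element $a\in G$ is of
\emph{class $\mathscr A$} if each of its components is split semisimple, with
distinct eigenvalues in the adjoint representation having distinct absolute
values and with $1$ the only one of absolute value $1$. Its unstable
horospherical subgroup is
\[
G_a^+=\{g\in G: a^jga^{-j}\to e\ \text{ as } j\to+\infty\}.
\]
A \emph{one-dimensional subgroup} $U$ is an algebraic subgroup of a factor of
$G$ which is isomorphic to the additive group of the base field. It inherits an
absolute value $|u|$. An element $b$ normalizing $U$ acts on it by a scalar, so
$|b^{-1}ub|=\chi(b)|u|$ for a positive character $\chi$. Examples are the root
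groups $U_{ij}=\{u_{ij}(s)=\mathrm{Id}+sE_{ij}\}$ of $SL_n(\R)$.

Let $a$ be of class $\mathscr A$ and let $\nu$ be a finite $a$-invariant
measure on $X$. Let $U$ be either $G_a^+$ or a one-dimensional subgroup of
$G_a^+$ normalized by $a$. By Poincar\'e recurrence, $u\mapsto xu$ is injective
for almost every $x$. The leaf-wise measures $\nu_x^U$ are Radon measures on
$U$ that depend measurably on $x$. We normalize them to give mass one to a
fixed bounded neighborhood of $e$, and call $\nu_x^U$ \emph{trivial} if it is
$\delta_e$. We use the following standard facts from \cite[\S\S6--7]{EL}, in
particular Theorems 6.3 and 7.6 there.

\begin{enumerate}
\item[(L1)] Almost surely $e\in\operatorname{supp}\nu_x^U$. If $\nu(N)=0$, then
$\nu_x^U\{u:xu\in N\}=0$ for almost every $x$.
\item[(L2)] There is a countably generated $\sigma$-algebra $\mathcal A$, with
each atom inside a $U$-orbit, such that almost every conditional measure
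$\nu_x^{\mathcal A}$ is proportional to the image under $u\mapsto xu$ of the
restriction of $\nu_x^U$ to a bounded set containing $e$. (Cut $X$ into
countably many Borel pieces, each inside a flow box, and cut each piece along
the plaques of its box.)
\item[(L3)] If $u\in U$ and $x,xu$ lie in a suitable conull set, then $\nu_x^U$
is proportional to the left translate $u\nu_{xu}^U$.
\item[(L4)] If $b$ normalizes $U$ and preserves $\nu$, then almost surely
$\nu_{xb}^U$ is proportional to the image of $\nu_x^U$ under
$u\mapsto b^{-1}ub$.
\item[(L5)] If almost every $\nu_x^U$ is a Haar measure, then $\nu$ is
$U$-invariant.
\item[(L6)] Let $B$ be a bounded neighborhood of $e$ in $U$. The entropy
contribution $h_\nu(a,U)(x)=\lim_{j\to\infty}\frac1j\log\nu_x^U(a^{-j}Ba^j)$
exists almost surely, is $a$-invariant, and vanishes exactly when $\nu_x^U$ is
trivial. For $U=G_a^+$ it is the entropy of $a$ for the ergodic component of
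$\nu$ at $x$.
\end{enumerate}

Call a Borel set $E$ \emph{$U$-wandering} if $E\cap Eu=\emptyset$ for all
$u\in U\setminus\{e\}$, and put
\[
D_\nu(U)=\{x:\nu_x^U\text{ is trivial}\}.
\]
The next lemma is well known.

\begin{lemma}\label{lem:wander}
{\rm(i)} For almost every $x\notin D_\nu(U)$ we have $\nu_x^U(\{e\})=0$.

{\rm(ii)} Up to null sets, $D_\nu(U)$ is $U$-wandering and contains every
$U$-wandering set.
\end{lemma}

\begin{proof}
(i) For a bounded neighborhood $B$ of $e$ let
$f(x)=\nu_x^U(\{e\})/\nu_x^U(B)$. If $f(x)>0$, then by (L4)
$f(xa^j)=\nu_x^U(\{e\})/\nu_x^U(a^jBa^{-j})\to1$. By Poincar\'e recurrence,
$f$ takes only the values $0$ and $1$ almost surely. Now let $B$ increase to
$U$.

(ii) The first assertion follows from (L3). Let $E$ be $U$-wandering. For
almost every $x\in E$ we have
$\nu_x^{\mathcal A}(\{x\})=\nu_x^{\mathcal A}(E)>0$, so $x\in D_\nu(U)$ by (L2)
and (i).
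\end{proof}

\begin{lemma}\label{lem:orbit}
Let $W<G$ be a closed subgroup normalized by $a$ such that $U=W\cap G_a^+$ is
one-dimensional. Let $M$ be a compact $a$-invariant $W$-orbit. If $\mu$ is an
$a$-invariant probability measure on $M$ whose ergodic components have positive
entropy, then $h_\mu(a,U)>0$ almost surely.
\end{lemma}

\begin{proof}
Suppose $x,xg\in M$ with $g\in G_a^+$. Then $xa^{-j}$ and
$xa^{-j}(a^jga^{-j})$ lie in $M$, and $a^jga^{-j}\to e$. As $M$ is a compact
orbit, $a^jga^{-j}\in W$ for large $j$, and so $g\in U$. Thus $U$-wandering
subsets of $M$ are $G_a^+$-wandering. Lemma \ref{lem:wander} gives
$D_\mu(U)\subset D_\mu(G_a^+)$ up to a null set, and $D_\mu(G_a^+)$ is null by
(L6).
\end{proof}

\section{Positive entropy of limit measures}\label{sec:entropy}

\begin{theorem}\label{thm:main}
Let $a\in G$ be of class $\mathscr A$ and commute with the flow $a_t$. Let
$U<G_a^+$ be a one-dimensional subgroup normalized by $a$ and by the flow.
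Suppose $\mu$ is an $a$-invariant probability measure on $X$ with
$h_\mu(a,U)>0$ almost surely. Then every limit measure $\nu$ of $\mu$ satisfies
$h_\nu(a,U)(x)>0$ for $\nu$ almost every $x$.
\end{theorem}

In \cite{S} the measure $\mu$ is also assumed ergodic, which makes $h_\mu(a,U)$
constant. We do not need this. For $R>1$, call a Borel set $F$
\emph{$(U,R)$-wandering} if
\[
F\cap Fu=\emptyset\quad\text{for all $u\in U$ with } R^{-1}\le|u|\le R .
\]

\begin{lemma}\label{lem:key}
Under the assumptions of Theorem \ref{thm:main}, for every $\epsilon>0$ there
is $R>1$ such that $(a_t\mu)(F)<\epsilon$ for all $t\in\R$ and all
$(U,R)$-wandering sets $F$.
\end{lemma}

\begin{proof}
Take $\mathcal A$ for $\mu$ as in (L2), and consider the probability measure
\[
\rho=\int\mu_x^{\mathcal A}\otimes\mu_x^{\mathcal A}\dd\mu(x)
\]
on $X\times X$. It is carried by pairs of points in the same $U$-orbit. The
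diagonal has measure $\int\mu_x^{\mathcal A}(\{x\})\dd\mu(x)$, which is zero by
Lemma \ref{lem:wander}(i). So for some $r>1$ the set
$P=\{(x,xu):r^{-1}\le|u|\le r\}$ has $\rho(P)>1-\epsilon^2$. If $F'$ is
$(U,r)$-wandering, then $F'\times F'$ misses $P$, and the Cauchy--Schwarz
inequality gives
\begin{equation}\label{eq:CS}
\mu(F')^2\le\int\mu_x^{\mathcal A}(F')^2\dd\mu(x)=\rho(F'\times F')<\epsilon^2 .
\end{equation}

Put $R=\chi(a)r$, and note that $\chi(a)>1$. Given $t$, choose $p\in\Z$ so that
$b=a^pa_t$ satisfies $1\le\chi(b)<\chi(a)$. If $F$ is $(U,R)$-wandering, then
$Fb^{-1}$ is $(U,r)$-wandering, because $xub=xb(b^{-1}ub)$. Since $\mu$ is
$a$-invariant, $(a_t\mu)(F)=\mu(Fb^{-1})$, and this is less than $\epsilon$ by
\eqref{eq:CS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\nu=\lim\bar\mu_{T_j}$ and suppose that $\nu(D_\nu(U))>0$. By Lemma
\ref{lem:wander}(ii) and inner regularity, there are $\epsilon>0$ and a compact
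$U$-wandering set $E$ with $\nu(E)>\epsilon$. Take $R$ from Lemma
\ref{lem:key}. Some open neighborhood $O$ of $E$ is $(U,R)$-wandering.
Otherwise there would be points $x_i$ and $x_iu_i$ approaching $E$ with
$R^{-1}\le|u_i|\le R$, and a convergent subsequence would give $x,xu\in E$ with
$u\ne e$. Therefore
\[
\epsilon<\nu(O)\le\liminf_{j\to\infty}\bar\mu_{T_j}(O)\le\epsilon ,
\]
which is absurd. So $D_\nu(U)$ is null, and (L6) completes the proof.
\end{proof}

\section{Total mass of limit measures}\label{sec:mass}

A trajectory goes deeper into the cusp only while its shortest vector points in
a contracted direction. The lattices for which this happens form finitely many
sets of the kind treated in Lemma \ref{lem:key}. For $n=3$ we use a lattice
together with its dual, as in the height function of Eskin, Margulis and Mozes
\cite{EMM}.

\begin{proposition}\label{prop:mass}
Let $n=2$ or $3$. Let $\mu$ be a compactly supported probability measure on
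$X_n$ which satisfies the conclusion of Lemma \ref{lem:key} for each of the
groups $U_{nj}$, $j<n$. Then all its limit measures have mass one.
\end{proposition}

\begin{proof}
First let $n=3$. Fix $\epsilon>0$, take $R$ which works for both $U_{31}$ and
$U_{32}$, and put $\theta=1/(3R)$. Regard $x\in X_3$ as a unimodular lattice of
row vectors, with dual lattice $x^*$. Measure $v\in x$ and $w\in x^*$ by
\[
\|v\|=\max(|v_1|,|v_2|,\theta|v_3|),\qquad
\|w\|^*=\max(\theta|w_1|,\theta|w_2|,|w_3|).
\]
The weight $\theta$ sits on the coordinates which the flow contracts. Let
$\ell(x)$ be the least length of a nonzero vector of $x$ or $x^*$. For
$\delta>0$ and $j=1,2$ define
\begin{align*}
F_0&=\{x:\ \ell(x)=\|v\|=\theta|v_3|<\delta\ \text{ for some }v\in x\},\\
F_j&=\{x:\ \ell(x)=\|w\|^*=\theta|w_j|<\delta\ \text{ for some }w\in x^*\}.
\end{align*}

We claim that for small $\delta$ the set $F_0$ is $(U_{31},R)$-wandering and
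$F_j$ is $(U_{3j},R)$-wandering. Let $u=u_{31}(s)$ with $|s|\le R$, and suppose
$x,xu\in F_0$, with corresponding vectors $v$ and $v'$. The cross product of
$v$ and $v'u^{-1}$ belongs to $x^*$ and has length $O_R(\delta\,\ell(x))$. For
small $\delta$ it therefore vanishes, so $v'$ is a multiple of
$vu=(v_1+sv_3,v_2,v_3)$. Hence both $|v_1|$ and $|v_1+sv_3|$ are at most
$\theta|v_3|$, which forces $|s|\le2\theta<R^{-1}$. For $F_j$ the argument is
the same with $x$ and $x^*$ exchanged, since $u_{3j}(s)$ acts on dual vectors
by replacing $w_3$ with $w_3-sw_j$. This proves the claim. So
$F=F_0\cup F_1\cup F_2$ satisfies $\bar\mu_T(F)\le3\epsilon$ for all $T$.

Take $\delta$ also less than the minimum of $\ell$ on
$\operatorname{supp}\mu$, and let $C=\{\ell<\delta\}$. For
$x\in\operatorname{supp}\mu$ the function
$\psi(t)=\log\min(\ell(xa_t),\delta)$ is piecewise linear. Its slope is at
least $-2$ everywhere, is $0$ when $xa_t\notin C$, and is at least $1$ when
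$xa_t\in C\setminus F$. Hence
\[
0\ge\psi(T)-\psi(0)\ge
\int_0^T\big(\mathbf 1_C-3\cdot\mathbf 1_F\big)(xa_t)\dd t .
\]
Integrating over $x$ gives $\bar\mu_T(C)\le9\epsilon$. The complement of $C$ is
compact by Mahler's criterion, so the family $\bar\mu_T$ is tight.

For $n=2$, omit the dual lattice and use $\|v\|=\max(|v_1|,\theta|v_2|)$. Only
the set $F_0$ occurs, with $v_2$ in place of $v_3$. The vectors $v$ and
$v'u^{-1}$ are now parallel because their determinant is an integer of size
$O_R(\delta^2)$. The rest is unchanged.
\end{proof}

\section{Convergence on $SL_2(\Z)\backslash SL_2(\R)$}\label{sec:two}

As in \cite{EFS} and \cite{S}, we pass to a space on which $\times q$ becomes a
translation. Fix an integer $q\ge2$ and let
\[
\Q_S=\R\times\prod_{p\mid q}\Q_p,\qquad H=SL_2(\R),\qquad
L=\prod_{p\mid q}PGL_2(\Q_p),\qquad G=H\times L .
\]
Let $\Gamma<G$ be the preimage of the diagonally embedded lattice
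$PGL_2(\Z[1/q])$ of $PGL_2(\Q_S)$. Then $\Gamma\cap L$ is trivial and
$X=\Gamma\backslash G=PGL_2(\Z[1/q])\backslash PGL_2(\Q_S)$. Dividing by
$\prod_{p\mid q}PGL_2(\Z_p)$ gives a proper $H$-equivariant map
$\eta:X\to X_2$.

Let $a\in\Gamma$ have real component $a_{t_0}$, where $t_0=\frac12\log q$, and
$p$-adic components $\diag(q,1)$. Put $W=u(\Q_S)$. The orbit $M=\Gamma W$ is
the compact solenoid $\Z[1/q]\backslash\Q_S$. The element $a$ acts on it as
multiplication by $q$, and $W\cap G_a^+$ is the real group $U_{21}$. Finally,
let $L_1$ be the closure of the projection of $\Gamma$ to $L$, and let
$X'=\Gamma\backslash(H\times L_1)$. This closed $H$-invariant set contains $M$,
since $\Z[1/q]$ is dense in $\prod_{p\mid q}\Q_p$.

The following statement contains \cite[Theorem 1.2]{S}.

\begin{theorem}\label{thm:Sadic}
Let $\mu$ be an $a$-invariant probability measure on $M$ whose ergodic
components have positive entropy. Then $\bar\mu_T$ converges to the Haar
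probability measure of $X'$.
\end{theorem}

We quote the rigidity theorem in the form we need. A measure is
\emph{$L$-recurrent} if, for every Borel set $B$ and almost every $x\in B$, the
set $\{l\in L:xl\in B\}$ is unbounded.

\begin{theorem}[{\cite[Theorem 1.1]{L}}]\label{thm:L}
Let $\Gamma<H\times L$ be discrete, with $\Gamma\cap L$ finite. Let $\nu$ be an
$L$-recurrent probability measure on $\Gamma\backslash(H\times L)$, invariant
under the diagonal subgroup of $H$. If almost all its ergodic components for
that subgroup have positive entropy, then $\nu$ is $H$-invariant.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:Sadic}]
Let $\nu$ be a limit measure. By Lemma \ref{lem:orbit} and Theorem
\ref{thm:main}, almost every $\nu_x^{U_{21}}$ is nontrivial. Since
$U_{21}=G_{a_1}^+$, (L6) shows that almost all ergodic components of $\nu$ have
positive entropy, for $a_1$ and hence for the flow. The element
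$-\mathrm{Id}\in H$ acts trivially on $X$. Also $\nu$ is invariant under
$aa_{-t_0}\in L$, whose powers tend to infinity, so it is $L$-recurrent by
Poincar\'e's theorem. Theorem \ref{thm:L} shows that $\nu$ is $H$-invariant.

Lift $\nu$ to a left $\Gamma$-invariant Radon measure on $H\times L_1$. By
$H$-invariance, the lift is the product of Haar measure on $H$ and a measure on
$L_1$. The latter is left invariant under a dense subgroup, so it is a Haar
measure or zero. Thus $\nu$ is a multiple of the Haar measure of $X'$.

Preimages under $\eta$ of $(U_{21},R)$-wandering sets are
$(U_{21},R)$-wandering, so Proposition \ref{prop:mass} applies to $\eta\mu$. As
$\eta$ is proper, $\nu$ has mass one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv} for $n=2$]
Take $q=\gamma^2$. The ergodic components of $\lambda$ for $\times q$ have
positive entropy. The map $\eta:M\to\vartheta u(\R)\cong\T$ presents $(M,a)$ as
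the natural extension of $(\T,\times q)$. So $\mu$ lifts to a measure as in
Theorem \ref{thm:Sadic}. Pushing that theorem forward by $\eta$, we find that
$\bar\mu_T$ converges to an $H$-invariant probability measure on $X_2$, which
must be $m_{X_2}$.
\end{proof}

\section{Convergence on $SL_3(\Z)\backslash SL_3(\R)$}\label{sec:three}

In this section $G=SL_3(\R)$. Fix $\tau>0$, and let $b_k$ be the diagonal
matrix with $k$-th entry $e^{-2\tau}$ and other entries $e^\tau$. If
$\{i,j,k\}=\{1,2,3\}$, then $b_k$ commutes with $U_{ij}$, and
\[
G_{b_k}^+=U_{ki}U_{kj},\qquad G_{b_k^{-1}}^+=U_{ik}U_{jk}.
\]
Let $\nu$ be a finite measure on $X_3$ invariant under $b_1,b_2,b_3$, and write
$\nu_x^{ij}$ for $\nu_x^{U_{ij}}$.

\begin{proposition}\label{prop:rigid}
If $\nu_x^{31}$ and $\nu_x^{32}$ are nontrivial almost surely, then $\nu$ is
$G$-invariant.
\end{proposition}

This is a case of the high entropy method of \cite{EK}, and the ideas in the
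next two lemmas come from there and from \cite{L}.

\begin{lemma}\label{lem:hopf}
Let $U=U_{ij}$ and let $V$ be a root group other than $U_{ij}$ and $U_{ji}$.
There is a conull Borel set $\Omega$ such that
$\nu_x^U\propto u\nu_{xuv}^U$ whenever $u\in U$, $v\in V$ and
$x,xuv\in\Omega$. In particular $\nu_{xv}^U=\nu_x^U$ if $x,xv\in\Omega$.
\end{lemma}

\begin{proof}
Let $k$ be the third index, and choose $b=b_k^{\pm1}$ with $b^{-m}vb^m\to e$
for $v\in V$ as $m\to\infty$. By Lusin's theorem, there are increasing compact
subsets $C_l$ of the set in (L3), with conull union, on each of which
$x\mapsto\nu_x^U$ is continuous. Let $\Omega$ consist of the points $x$ such
that $\nu_{xb^m}^U=\nu_x^U$ for all $m$ and whose forward $b$-orbit visits some
$C_l$ with frequency greater than $1/2$. It is conull by (L4) and the ergodic
theorem.

If $x$ and $y=xuv$ are in $\Omega$, then for some $l$ both $xb^m$ and $yb^m$
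lie in $C_l$ for infinitely many common values of $m$. Along a subsequence,
$xb^m\to z\in C_l$ and $yb^m\to zu\in C_l$. By continuity $\nu_z^U=\nu_x^U$ and
$\nu_{zu}^U=\nu_y^U$. Now apply (L3).
\end{proof}

From now on $\Omega$ is a set which works for all such pairs $U,V$. For a given
$x$, draw an arrow $i\to j$ if $\nu_x^{ij}$ is nontrivial.

\begin{lemma}\label{lem:arrows}
For almost every $x$ and all distinct $i,j,k$ the following hold.
\begin{enumerate}
\item[(a)] If $i\to j$ and $j\to k$, then $\nu_x^{ik}$ is a Haar measure. In
particular $i\to k$.
\item[(b)] An arrow leaves $k$ if and only if an arrow enters $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply (L1) twice. For almost every $x$ and $\nu_x^{ij}$ almost every $u$,
we have $x,xu\in\Omega$, and $xuv\in\Omega$ for $\nu_{xu}^{jk}$ almost every
$v$. Here $\nu_{xu}^{jk}=\nu_x^{jk}$ by Lemma \ref{lem:hopf}. The same holds
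with the two groups exchanged. By Fubini's theorem, for
$\nu_x^{ij}\otimes\nu_x^{jk}$ almost every pair $u=u_{ij}(s)$, $v=u_{jk}(t)$,
the points $xu$, $xv$, $xuv$ and $xvu$ all lie in $\Omega$. Lemma
\ref{lem:hopf} then gives
\[
\nu_{xuv}^{ik}=\nu_x^{ik}=\nu_{xvu}^{ik}.
\]
Since $uv=vu\,u_{ik}(st)$, the same lemma shows that translation by $st$
preserves $\nu_x^{ik}$ up to a scalar.

If $i\to j$ and $j\to k$, then by (L1) and Lemma \ref{lem:wander}(i) the number
$st$ can be taken nonzero and arbitrarily small. The translations preserving
$\nu_x^{ik}$ up to a scalar form a closed subgroup of $\R$, which is therefore
all of $\R$. Hence $\nu_x^{ik}\propto e^{\kappa(x)s}\dd s$ for some
$\kappa(x)\in\R$. Set $\kappa(x)=0$ where $\nu_x^{ik}$ is not of this form. By
(L4), $\kappa(xb_i)=e^{-3\tau}\kappa(x)$, so $\kappa=0$ almost surely by
Poincar\'e recurrence.

(b) Let $UV$ be either $U_{ki}U_{kj}$ or $U_{ik}U_{jk}$. We claim that, up to
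null sets,
\[
D_\nu(UV)=D_\nu(U)\cap D_\nu(V).
\]
A $UV$-wandering set is wandering for $U$ and for $V$, so Lemma
\ref{lem:wander}(ii) gives the inclusion $\subset$. Conversely, suppose $x$ and
$xuv=xvu$ lie in $\Omega\cap D_\nu(U)\cap D_\nu(V)$. Lemma \ref{lem:hopf} gives
$\delta_e=\delta_u$ and $\delta_e=\delta_v$. So this set is $UV$-wandering, and
the claim follows.

Thus no arrow leaves $k$ exactly when $x\in D_\nu(G_{b_k}^+)$, and no arrow
enters $k$ exactly when $x\in D_\nu(G_{b_k^{-1}}^+)$. By (L6) these sets agree
almost everywhere, because $b_k$ and $b_k^{-1}$ have the same ergodic
components with the same entropies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
For almost every $x$ we have $3\to1$ and $3\to2$. By (b) an arrow enters $3$,
and by symmetry we may suppose it is $1\to3$. By (b) again an arrow leaves $2$,
and it ends at $1$ or $3$. So each index can be reached from each other one. By
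(a) all six arrows are present, and by (a) once more all six measures
$\nu_x^{ij}$ are Haar measures. By (L5), $\nu$ is invariant under the root
groups, which generate $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv} for $n=3$]
Choose $h\in SL_2(\R)$ and $r>0$ with $h^{-1}\gamma^2h=\diag(e^r,e^{-r})$. The
matrix $\tilde h=\diag(h,1)$ commutes with the flow, so it suffices to treat
$\mu'=\tilde h\mu$. This measure lives on a compact orbit of $W=u(\R^2)$ and is
invariant under $g=\diag(e^r,e^{-r},1)$. The resulting system is isomorphic to
$(\T^2,\lambda,\gamma^2)$, so its ergodic components have positive entropy.

We have $W\cap G_g^+=U_{31}$ and $W\cap G_{g^{-1}}^+=U_{32}$. By Lemma
\ref{lem:orbit}, Theorem \ref{thm:main} applies to $\mu'$ with
$(a,U)=(g,U_{31})$ and with $(a,U)=(g^{-1},U_{32})$. So for every limit measure
$\nu$, both $\nu_x^{31}$ and $\nu_x^{32}$ are nontrivial almost surely.
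Moreover $\nu$ is invariant under
\[
b_1=a_{-r/3}\,g^{-1},\qquad b_2=a_{-r/3}\,g,\qquad b_3=a_{2r/3},
\]
which are the matrices above for $\tau=2r/3$. Proposition \ref{prop:rigid}
gives $\nu=c\,m_{X_3}$. Lemma \ref{lem:key} and Proposition \ref{prop:mass}
give $c=1$.
\end{proof}

\section{An application to Diophantine approximation}\label{sec:DI}

Here $\|\cdot\|$ is the sup norm. For $0<\sigma<1$, let $DI_\sigma$ be the set
of $\mathbf v\in\T^2$ such that the system
\[
\|k\mathbf v-\mathbf w\|<\sigma N^{-1},\qquad 0<|k|<\sigma N^2
\]
has a solution $k\in\Z$, $\mathbf w\in\Z^2$ for every large integer $N$. A
vector is \emph{Dirichlet improvable} if it lies in some $DI_\sigma$. The
deduction below follows \cite{S}.

\begin{proof}[Proof of Theorem \ref{thm:DI}]
It suffices to show $\lambda(DI_\sigma)=0$ for each $\sigma$. Let $O$ be the
open set of lattices whose nonzero vectors all have norm greater than
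$\sqrt\sigma$. It contains $\Z^3$. Taking $N=\lfloor e^t\rfloor$ shows that if
$\mathbf v\in DI_\sigma$, then $\vartheta u(\mathbf v)a_t\notin O$ for all
large $t$.

Let $\mu_1$ be the part of $\mu$ coming from $DI_\sigma$, and let $\nu_1$ be a
limit measure of $\mu_1$. Then $\nu_1(O)=0$ by dominated convergence. By
Theorem \ref{thm:conv}, $m_{X_3}-\nu_1$ is a limit measure of $\mu-\mu_1$. So
$\nu_1\le m_{X_3}$ and $\nu_1(X_3)\ge\lambda(DI_\sigma)$. Since $m_{X_3}$ is
ergodic for the flow, $\nu_1$ is a multiple of $m_{X_3}$. As $\nu_1(O)=0$, this
multiple is zero, and hence $\lambda(DI_\sigma)=0$.
\end{proof}

\end{document}
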